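\documentclass[11pt]{amsart}

\usepackage{amssymb,esint}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}
\allowdisplaybreaks[1]

\numberwithin{equation}{section} \swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{Models}{The Three-Dimensional Model Spaces}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem*{prob}{Problem}
\newtheorem*{Structure}{Structure of the Paper}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbf E}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\SLt}{\widetilde{\operatorname{SL}_2(\R)}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
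\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Hearing Three-Dimensional Geometric Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 58J53, 53C30}
\keywords{Laplace spectrum, heat invariants, geometric structures, three-manifolds}

\begin{abstract}
Answering a question of Lin, Schmidt and Sutton, we prove that isospectral compact locally homogeneous three-manifolds are locally isometric. The first five heat invariants suffice, and five is optimal: the first four do not even determine the Thurston geometry. We then allow the second manifold to be arbitrary. We show that a compact locally homogeneous three-manifold is determined up to local isometry by its spectrum among \emph{all} closed Riemannian manifolds if it is (1) elliptic and sufficiently pinched, or (2) modeled on $\Nil$ with scalar curvature small compared to its fundamental tone. In particular, one can hear the isometry class of every nearly round left-invariant metric on $S^3$ or $\SO(3)$. Finally, we show that in general no finite number of heat invariants detects local homogeneity.
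\end{abstract}

\maketitle

\section{\bf Introduction}

Two closed Riemannian manifolds are \emph{isospectral} if their Laplace--Beltrami operators have the same eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$, and a property is \emph{audible} if it is determined by these eigenvalues. The heat invariants $a_0,a_1,a_2,\ldots$ are audible. Berger \cite{Berger} used the first three of them to show that constant sectional curvature is audible in dimensions two and three. For surfaces, this accounts for every locally homogeneous metric. In dimension three there are many more, and they are the subject of this article. All manifolds are assumed to be connected.

\subsection{Geometric structures}
A \emph{geometric structure} is a complete locally homogeneous metric, and it is \emph{modeled} on its universal Riemannian cover. The possible models are as follows.

\begin{Models}[see \cite{Sekigawa} and {\cite[Section 1]{LSS2}}]
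A compact locally homogeneous three-manifold is modeled on
\begin{enumerate}
\item a space of constant negative curvature,
\item the product of a line with a surface of constant curvature $\kappa\neq0$, or
\item one of the unimodular Lie groups $\R^3$, $\R^2\rtimes\R$, $\Nil$, $\Sol$, $\SLt$ and $S^3$, equipped with a left-invariant metric.
\end{enumerate}
\end{Models}

Lin, Schmidt and Sutton \cite{LSS} raised the following questions.

\begin{prob}
(A) Must isospectral compact locally homogeneous three-manifolds share a Thurston geometry? Must they be locally isometric? (B) Does the spectrum determine the local geometry of such a manifold among all closed Riemannian manifolds?
\end{prob}

Their main theorem uses $a_0,\ldots,a_3$ to answer (A) when one of the manifolds is locally symmetric, is modeled on $\Nil$ or $\R^2\rtimes\R$, or is modeled on certain metrics on $S^3$ or $\SLt$. It also covers the case where both are modeled on $\Sol$. In \cite{LSS2} they treat pairs of elliptic manifolds whose fundamental groups have the same order. For $S^3$ and $\SO(3)$, see also Lauret \cite{Lauret}, and see Henkel and Lauret \cite{HL} for the analogous result on one-forms. These results leave open the general elliptic case, the general $\SLt$ case, and the problem of telling $\Sol$ from $\SLt$. All of them assume that both manifolds are locally homogeneous.

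\subsection{On the audibility of the model space}
Our first result settles (A).

\begin{thm}\label{thm:Main}
Let $(M,g)$ and $(M',g')$ be compact locally homogeneous three-manifolds. If $a_k(M,g)=a_k(M',g')$ for $k=0,1,2,3,4$, then $(M,g)$ and $(M',g')$ are locally isometric. In particular, isospectral compact locally homogeneous three-manifolds are locally isometric.
\end{thm}

One cannot conclude that the manifolds are isometric, in view of the hyperbolic examples of Vign\'eras \cite{Vigneras}. Nor can one omit $a_4$.

\begin{thm}\label{thm:Sharp}
\
\begin{enumerate}
\item Every left-invariant metric on $\Sol$ with non-degenerate Ricci tensor has a compact quotient that shares $a_0,\ldots,a_3$ with a compact manifold modeled on $\SLt$.
\item There are locally homogeneous lens spaces that share $a_0,\ldots,a_3$ and are not locally isometric.
\end{enumerate}
\end{thm}

\subsection{Can you hear local homogeneity?}
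We turn to (B). Building on Anderson \cite{Anderson} and Brooks, Perry and Petersen \cite{BPP}, Li, Wu and Zhou \cite{LWZ} recently showed that every isospectral set of closed three-manifolds is compact. However, we know of no earlier answer to (B) for a metric of non-constant curvature. We answer it for open families of metrics in two of the geometries.

\begin{thm}\label{thm:All}
There is a universal constant $\varepsilon>0$ with the following property. Let $(M,g)$ be a compact locally homogeneous three-manifold, and let $(M',g')$ be \emph{any} closed Riemannian three-manifold with $a_k(M,g)=a_k(M',g')$ for $k=0,\ldots,5$. Suppose that either
\begin{enumerate}
\item the sectional curvature of $g$ satisfies $\min\sec\geq(1-\varepsilon)\max\sec>0$, or
\item $(M,g)$ is modeled on $\Nil$, and $|\Scal_g|\leq\varepsilon\lambda_1(M,g)=\varepsilon\lambda_1(M',g')$.
\end{enumerate}
Then $(M',g')$ is locally homogeneous and locally isometric to $(M,g)$.
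\end{thm}

Every elliptic three-manifold carries metrics of non-constant curvature satisfying (1), namely nearly round Berger metrics \cite{LSS2}. Every compact manifold modeled on $\Nil$ satisfies the inequality in (2) once its fibers are shrunk enough, because shrinking them sends $\Scal$ to zero and does not decrease $\lambda_1$.

\begin{cor}\label{cor:Spheres}
A left-invariant metric on $S^3$ or $\SO(3)$ that is sufficiently close to a round metric is determined up to isometry by its spectrum among all closed Riemannian manifolds.
\end{cor}

One might hope to remove the hypothesis on $(M',g')$ from Theorem~\ref{thm:Main} altogether, at the price of a few more heat invariants. This is impossible.

\begin{thm}\label{thm:Negative}
Let $X$ be $\mathbb H^2\times\R$, $\Nil$ or $\SLt$, with a homogeneous metric whose isometry group is four-dimensional, and let $N\geq1$. Every compact quotient of $X$ of sufficiently large volume shares $a_0,\ldots,a_N$ with a closed Riemannian three-manifold that is not locally homogeneous.
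\end{thm}

We do not settle (B) in general. Theorem~\ref{thm:Negative} shows that a positive answer would need more than a fixed finite number of heat invariants.

\begin{Structure}
In Section~\ref{sec:Heat} we compute the first five heat invariants of the model spaces by interpolating between two explicitly solvable families. Theorems~\ref{thm:Main} and~\ref{thm:Sharp} are deduced in Section~\ref{sec:Models}. Section~\ref{sec:All} contains the proofs of Theorem~\ref{thm:All}, Corollary~\ref{cor:Spheres} and Theorem~\ref{thm:Negative}.
\end{Structure}

\section{\bf Heat Invariants of the Model Spaces}\label{sec:Heat}

\subsection{Normalized heat invariants}
Let $\Delta=-\dv\nabla$. The heat invariants of a closed three-manifold are defined by
$$\Tr e^{-t\Delta}\sim(4\pi t)^{-3/2}\sum_{k\geq0}a_kt^k\qquad(t\searrow0).$$
Each $a_k$ is the integral of a universal polynomial in the curvature tensor $R$ and its covariant derivatives, and $a_0$ is the volume.

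\begin{dfn}
Put $u_k=a_k/a_0$, and define $v_k$ by the identity of formal series $\sum v_kt^k=e^{-u_1t}\sum u_kt^k$.
\end{dfn}

These numbers do not change when we pass to a finite cover. Write $\fint$ for the average over the manifold and $\Ric^\circ$ for the trace-free Ricci tensor. The classical formulae \cite{Berger} read $u_1=\frac16\fint\Scal$ and $u_2=\frac1{120}\fint(\Scal^2+2|\Ric|^2)$. Hence
\begin{equation}\label{eq:v2}
v_2=\frac1{72}\fint(\Scal-6u_1)^2+\frac1{60}\fint|\Ric^\circ|^2 .
\end{equation}
For a locally homogeneous manifold, $\sum u_kt^k$ is the expansion of $(4\pi t)^{3/2}p_t(o,o)$, where $p_t$ is the heat kernel of the model and $o$ is any point.

\subsection{The geometry of the unimodular groups}
By Milnor \cite[Section 4]{Milnor}, a three-dimensional unimodular Lie group with a left-invariant metric has a left-invariant orthonormal frame satisfying
$$[E_i,E_j]=(\mu_i+\mu_j)E_k\qquad\text{for }(i,j,k)\text{ cyclic}.$$
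Every $\mu=(\mu_1,\mu_2,\mu_3)\in\R^3$ occurs. The Christoffel symbols are $0$ and $\pm\mu_i$, and the Ricci eigenvalues are $\nu_k=2\mu_i\mu_j$. Permuting the $\mu_i$, or replacing $\mu$ by $-\mu$, does not change the isometry class. Thus $u_k$ and $v_k$ are homogeneous symmetric polynomials of degree $2k$ in $\mu$.

Let $P_1,P_2,P_3$ be the elementary symmetric polynomials of $\mu$, and set
$$s=P_2,\qquad x=P_1^2,\qquad y=P_1P_3,\qquad z=P_3^2 .$$
These numbers satisfy $xz=y^2$. They determine $\mu$ up to order and overall sign, so they determine the isometry class. We also set
$$D=s^2-4y,\qquad \eta=18sy-4s^3=\tfrac12s(s^2-9D).$$
The formula for the discriminant of a cubic becomes
\begin{equation}\label{eq:disc}
\delta:=\prod_{i<j}(\mu_i-\mu_j)^2=xD-27z+\eta\geq0 .
\end{equation}
The elementary symmetric polynomials of $\nu$ are $2s$, $4y$ and $8z$, so
$$q:=\tfrac12\sum_{i<j}(\nu_i-\nu_j)^2=4(s^2-3y),\qquad r:=-\tfrac12\prod_i(3\nu_i-\Scal)=2\eta-108z .$$

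\subsection{Two solvable families}
Let $\mathbb E(\kappa,\tau)$ be the simply-connected homogeneous space whose metric is given locally by
$$F^2(dx_1^2+dx_2^2)+\big(dx_3+\tau F(x_2dx_1-x_1dx_2)\big)^2,\qquad F=\big(1+\tfrac\kappa4(x_1^2+x_2^2)\big)^{-1}.$$
For $\tau=0$ it is a product. For $\tau\neq0$ it is the group with $\mu_2=\mu_3=\tau$ and $\kappa=2\tau(\mu_1+\tau)$. Put $K=\kappa-4\tau^2=\nu_2-\nu_1$.

\begin{lem}\label{lem:Berger}
For $\mathbb E(\kappa,\tau)$ and every $k\geq0$,
\begin{equation}\label{eq:moments}
k!\,u_k=\int_0^\infty\Big(\frac\kappa4+K\omega^2\Big)^k\frac{\pi\,d\omega}{\cosh^2\pi\omega}.
\end{equation}
In particular, $v_2=\frac1{90}K^2$, $v_3=\frac8{2835}K^3$ and $v_4=\frac5{4536}K^4$.
\end{lem}

\begin{proof}
Near the diagonal, the heat kernel of the unit sphere at distance $\xi$ is
\begin{equation}\label{eq:sphere}
(4\pi t)^{-3/2}e^t\frac{\xi}{\sin\xi}e^{-\xi^2/4t}+O(t^\infty).
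\end{equation}
Let $\Delta_0$ be the round Laplacian, $X_1$ a unit left-invariant field, and $c>0$. Then $\Delta_0-cX_1^2$ is the Laplacian of the metric with $\kappa=4$ and $K=4c/(1+c)$, whose density is $(1+c)^{-1/2}$ times the round one. The two summands commute, and $e^{tcX_1^2}$ averages the flow of $X_1$ against a Gaussian of variance $2ct$. Therefore
$$(4\pi t)^{3/2}p_t(o,o)=\frac{e^t}{\sqrt{\pi Kt}}\int_{-1}^1\frac\xi{\sin\xi}\,e^{-\xi^2/Kt}\,d\xi+O(t^\infty).$$
Expanding the identity $\xi/\sin\xi=\int_0^\infty\cosh(2\omega\xi)\,\pi\cosh^{-2}(\pi\omega)\,d\omega$ in powers of $\xi$ gives \eqref{eq:moments} for these metrics. Their rescalings fill an open subset of the plane $\mu_2=\mu_3$, and both sides of \eqref{eq:moments} are polynomials. So \eqref{eq:moments} holds for $\tau\neq0$, and by continuity for $\tau=0$.

By the same identity, the first four moments of $\omega^2$ are $\frac1{12},\frac7{240},\frac{31}{1344},\frac{127}{3840}$. Its central moments of orders $2,3,4$ are then $\frac1{45},\frac{16}{945},\frac5{189}$. Multiplying them by $K^k/k!$ gives $v_k$.
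\end{proof}

\begin{lem}\label{lem:E2}
For $\mu=(\sqrt{1+\epsilon^2},\epsilon,-\epsilon)$ we have
$$v_3=-\tfrac4{105}\epsilon^2+O(\epsilon^4),\qquad v_4=\tfrac8{945}\epsilon^2+\tfrac{10}{63}\epsilon^4+O(\epsilon^6).$$
\end{lem}

\begin{proof}
Put $m=\sqrt{1+\epsilon^2}$. The frame is realized on $\R\times\R^2$ by $E_1=\partial_\theta$ and
$$E_2=\sqrt{m+\epsilon}\,(\cos\theta\,\partial_1+\sin\theta\,\partial_2),\qquad E_3=\sqrt{m-\epsilon}\,(-\sin\theta\,\partial_1+\cos\theta\,\partial_2).$$
The Riemannian measure is Lebesgue measure. After Fourier transformation in $\R^2$, at the frequency $\sqrt\varrho\,(\cos\vartheta,\sin\vartheta)$, the Laplacian becomes $-\partial_\theta^2+\varrho(m+\epsilon\cos2(\theta-\vartheta))$. Let $B$ be the standard Brownian bridge on $[0,1]$, and put
$$Z=\int_0^1e^{i\sqrt{8t}B_u}du,\qquad Y=1-|Z|^2 .$$
The Feynman--Kac formula gives
$$(4\pi t)^{3/2}p_t(o,o)=\frac t{2\pi}\Ex\int_0^{2\pi}\!\!\int_0^\infty e^{-t\varrho(m+\epsilon\operatorname{Re}(e^{-2i\vartheta}Z))}d\varrho\,d\vartheta=\Ex(1+\epsilon^2Y)^{-1/2}.$$
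Since $0\leq Y\leq4t\iint(B_u-B_{u'})^2$, we have $\Ex Y^n=O(t^n)$. So, coefficient by coefficient in $t$,
$$\sum u_kt^k=1-\tfrac12\epsilon^2\,\Ex Y+\tfrac38\epsilon^4\,\Ex Y^2+O(\epsilon^6).$$

If $\sum c_i=0$, the variance of $\sum c_iB_{t_i}$ equals the variance of a step function on $\R/\Z$ with jumps $c_i$ at the points $t_i$. Hence $\Ex|Z|^2=\int_0^1e^{-4tp(1-p)}dp$. For $\Ex|Z|^4$ we place two positive and two negative unit jumps at random on the circle. With probability $\frac13$ their signs alternate, and the step function takes the values $0,1,0,1$. Otherwise we may take its values to be $0,1,0,-1$. Let $p$ be the sum, and $p\xi$ the difference, of the lengths of the two arcs on which it is non-zero. Then $p$ has density $6p(1-p)$, and $\xi$ is independent of $p$ and uniform on $[-1,1]$. Thus
$$\Ex|Z|^4=\int_0^16p(1-p)\Big(\frac13e^{-4tp(1-p)}+\frac23\int_0^1e^{-4tp(1-p\xi^2)}d\xi\Big)dp .$$
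The moments of orders $1$ to $4$ of the three variances are
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
p(1-p),\ p\text{ uniform}&\frac16&\frac1{30}&\frac1{140}&\frac1{630}\\
p(1-p),\text{ density }6p(1-p)&\frac15&\frac3{70}&\frac1{105}&\frac1{462}\\
p(1-p\xi^2),\text{ density }6p(1-p)&\frac25&\frac{41}{210}&\frac{23}{210}&\frac{157}{2310}
\end{array}$$
It follows that, modulo $t^5$,
$$\Ex Y=\tfrac23t-\tfrac4{15}t^2+\tfrac8{105}t^3-\tfrac{16}{945}t^4,\qquad \Ex Y^2=\tfrac{28}{45}t^2-\tfrac{208}{315}t^3+\tfrac{16}{35}t^4 .$$
So $u_1=-\frac13\epsilon^2$, $u_2=O(\epsilon^2)$, $u_3=-\frac4{105}\epsilon^2+O(\epsilon^4)$ and $u_4=\frac8{945}\epsilon^2+\frac6{35}\epsilon^4+O(\epsilon^6)$. Finally, $v_3=u_3+O(\epsilon^4)$ and $v_4=u_4-u_1u_3+O(\epsilon^6)$.
\end{proof}

\subsection{The first five heat invariants}
The invariants up to $a_3$ were computed in \cite{LSS,LSS2}. On $\SO(3)$ the heat trace is the partition function of an asymmetric top, whose expansion has been studied in molecular physics \cite{SK,Watson}. What we need is the following factorized form of $v_4$.

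\begin{thm}\label{thm:Formulae}
For a left-invariant metric on a three-dimensional unimodular Lie group,
\begin{gather*}
u_1=\frac s3,\qquad v_2=\frac q{90},\qquad v_3=\frac{8r}{2835}-\frac\delta{105}=\frac{16\eta}{2835}-\frac{32z+\delta}{105},\\
v_4=\frac{5q^2}{4536}+\frac2{945}\,\delta\,(x+s).
\end{gather*}
\end{thm}

\begin{proof}
The first two formulae follow from $\Scal=2s$ and \eqref{eq:v2}. On the plane $\mu_2=\mu_3$ we have $q=K^2$ and $r=K^3$. By Lemma~\ref{lem:Berger}, the symmetric polynomials $v_3-\frac8{2835}r$ and $v_4-\frac5{4536}q^2$ vanish there. Such a polynomial is divisible by $\prod_{i<j}(\mu_i-\mu_j)$. The quotient is alternating, hence divisible by this product again. Comparing degrees, we find constants $c_1,c_2,c_3$ with
$$v_3=\tfrac8{2835}r+c_1\delta,\qquad v_4=\tfrac5{4536}q^2+\delta\big(c_2(x+s)+c_3s\big).$$
Along the family of Lemma~\ref{lem:E2} we have $\delta=4\epsilon^2$, $x+s=1$, $s=-\epsilon^2$, $r=O(\epsilon^4)$ and $q=12\epsilon^2+16\epsilon^4$. In particular $\frac5{4536}q^2=\frac{10}{63}\epsilon^4+O(\epsilon^6)$. Hence $c_1=-\frac1{105}$, $c_2=\frac2{945}$ and $c_3=0$.
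\end{proof}

\begin{cor}\label{cor:Invariants}
Two such metrics have the same $u_1,u_2,u_3$ if and only if they have the same $s$, $y$ and $xD+5z$. In that case they have the same $u_4$ if and only if they have the same $\delta(x+s)$.
\end{cor}

\begin{proof}
By \eqref{eq:disc}, $32z+\delta=xD+5z+\eta$.
\end{proof}

\section{\bf How Many Heat Invariants Does It Take?}\label{sec:Models}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By \eqref{eq:v2}, a metric has constant curvature exactly when $v_2=0$, and the curvature is then $u_1$. So we may assume that neither manifold has constant curvature.

Suppose one of them is modeled on a product $\mathbb E(\kappa,0)$ with $\kappa\neq0$. Since $u_1=\kappa/3$, no other product has the same invariants. By Lemma~\ref{lem:Berger} and Theorem~\ref{thm:Formulae}, a unimodular group with the same invariants would have $s=\kappa$, $y=\kappa^2/4$, $\eta=\kappa^3/2$ and $32z+\delta=0$. As $z,\delta\geq0$, this forces $z=0$, which contradicts $xz=y^2\neq0$.

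It remains to compare two unimodular groups. They have the same $s$, $y$, $D$ and $\eta$, and
\begin{equation}\label{eq:system}
xz=x'z'=y^2,\qquad D(x-x')=5(z'-z),\qquad\delta(x+s)=\delta'(x'+s).
\end{equation}
Suppose $(x,z)\neq(x',z')$. If $z=z'$, then $x\neq x'$, so $z=y=D=0$. Then $s=0$ and $v_2=0$, which we have excluded. We may therefore assume $z<z'$.

The first equation in \eqref{eq:system} gives $x\geq x'$, and the second then gives $x>x'$ and $D>0$. Multiply the second equation by $x$ and use $x(z'-z)=z'(x-x')$. We obtain
$$xD=5z',\qquad x'D=5z,\qquad\text{and so}\qquad\delta=5z'-27z+\eta,\qquad\delta'=5z-27z'+\eta .$$
Multiplied by $D$, the third equation becomes
$$0=\delta(5z'+sD)-\delta'(5z+sD)=(z'-z)\big(25(z+z')+5\eta+32sD\big).$$
Thus $50(z+z')=-s(5s^2+19D)$. In particular $s<0$, and we rescale both metrics so that $s=-1$. Then
$$z+z'=\frac{5+19D}{50},\qquad zz'=\frac{y^2D}5=\frac{D(1-D)^2}{80},\qquad 2\eta=9D-1 .$$
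On the one hand,
$$0<2500(z-z')^2=(5+19D)^2-125D(1-D)^2=(5-D)(125D^2+14D+5),$$
so $D<5$. On the other hand,
$$0\leq\delta+\delta'=2\eta-22(z+z')=\tfrac{16}{25}(D-5).$$
This is a contradiction. Hence $(x,z)=(x',z')$, and the two models are isometric.
\end{proof}

\subsection{On the failure of the first four heat invariants}

\begin{proof}[Proof of Theorem~\ref{thm:Sharp}]
(1) Up to scaling, the metric has $\mu=(m,1,-1)$ with $0<m<1$. So $s=-1$, $y=-m^2$, $x=z=m^2$ and $D=1+4m^2$. Put $c=\sqrt{D/5}<1$, and define $\mu'$ by
$$(P_1,P_2,P_3)=(m/c,\,-1,\,-mc).$$
The discriminant is $\delta'=\frac45(1-m^2)(5+27m^2)>0$, so $\mu'$ is real. The product of its structure constants is $P_1P_2-P_3=m(c-1/c)\neq0$, so their signs do not depend on $m$. As $m\to0$ the structure constants tend to $0,1,-1$. Their signs are therefore mixed, and the group is $\SLt$ \cite{Milnor}.

We have $s'=s$, $y'=y$, $x'D=5z$ and $5z'=xD$. By Corollary~\ref{cor:Invariants}, the two metrics have the same $u_1,u_2,u_3$. Choose a cocompact lattice in each group. The automorphisms of $\Sol$ that dilate its normal subgroup $\R^2$ multiply covolumes by any desired factor, so we can make the volumes agree.

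(2) Fix $s=1$ and $y=\frac{79}{320}$, so that $D=\frac1{80}$ and $\eta=\frac{71}{160}$. Let $z_0=y/20$. For $z$ near $z_0$, define $\mu$ by $(P_1,P_2,P_3)=(y/\sqrt z,1,\sqrt z)$. At $z_0$ the discriminant is $\eta-22z_0>0$. So the $\mu_i$ are real, they are positive, and they define a metric $g_z$ on $S^3$. Since $xD+5z=5(z_0^2/z+z)$, the metrics $g_z$ and $g_{z'}$ with $z'=z_0^2/z$ have the same $u_1,u_2,u_3$.

The volume of $g_z$ is $16\pi^2/(P_1P_2-P_3)$, which is strictly increasing in $z$. We can thus choose $z$ so that $\vol(g_z)/\vol(g_{z'})$ is a rational number $p/p'\neq1$. Now divide by cyclic groups of left translations of orders $p$ and $p'$.
\end{proof}

\section{\bf Distinguishing Geometric Structures from Arbitrary Metrics}\label{sec:All}

In this section $\|\cdot\|_p$ is the $L^p$-norm for the normalized Riemannian measure, and $\|\cdot\|=\|\cdot\|_2$. When we deal with a sequence of manifolds, constants do not depend on the index.

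\subsection{Curvature estimates}
We use the following results about closed three-manifolds. Let $\underline{\Ric}$ denote the smallest Ricci eigenvalue.

\begin{enumerate}
\item[(F1)] (\cite{BGO}; see also \cite{BPP}.) For $k\geq3$ there are constants $c_k,c_k'>0$ with
$$u_k=(-1)^k\big(c_k\|\nabla^{k-2}\Ric\|^2+c_k'\|\nabla^{k-2}\Scal\|^2\big)+\fint Q_k .$$
Here $Q_k$ is a universal linear combination of contractions of tensors $\nabla^{j_1}R\otimes\cdots\otimes\nabla^{j_p}R$ with $j_i\leq k-3$ and $\sum(j_i+2)=2k$.
\item[(F2)] (Aubry \cite{Aubry}.) If $\|(2-\underline{\Ric})_+\|$ is below a universal constant, then the fundamental group is finite and the diameter is at most $2\pi$.
\item[(F3)] (Petersen--Wei \cite{PW}; see also \cite[Section 2]{DWZ}.) The distance $d$ from any point satisfies $\dv\nabla d\leq2/d+\psi$ weakly, where $\psi\geq0$ and $\|\psi\|_4^2\leq C\|\Ric\|$.
\item[(F4)] (Gallot \cite{Gallot}; see also \cite[Section 2]{DWZ}.) If the diameter is at most $d_0$ and $\|(-\underline{\Ric})_+\|$ is small in terms of $d_0$, then $\|F\|_5\leq C(d_0)(\|F\|+\|\nabla F\|)$ for all functions $F$.
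\end{enumerate}

By Moser iteration, (F4) also gives $\|F\|_\infty\leq C(\|F\|_5+\|\nabla F\|_5)$. By Kato's inequality, both estimates hold for tensors. The next proof is the bootstrap of \cite{Anderson,BPP}, carried out with normalized norms.

\begin{lem}\label{lem:Bootstrap}
Let $K\in\{0,1\}$, and let $R_K$ be the tensor of constant curvature $K$. Suppose a sequence of closed three-manifolds has bounded diameter and satisfies $u_k\to K^k/k!$ for $k\leq5$. Then $\|R-R_K\|_\infty\to0$, and $\|\nabla^jR\|\to0$ for $j=1,2,3$.
\end{lem}

\begin{proof}
In dimension three, $R$ is a linear function of $\Ric$. So \eqref{eq:v2} gives $\|R-R_K\|\to0$, and (F4) applies. By (F1) and H\"older's inequality,
$$\|\nabla R\|^2\leq C+C\|R\|^{4/3}\|R\|_5^{5/3}\leq C+C\|\nabla R\|^{5/3}.$$
Hence $\|\nabla R\|$ and $\|R\|_5$ are bounded. Next,
$$\|\nabla^2R\|^2\leq C+C\|R\|_4^4+C\|R\|_5\|\nabla R\|\,\|\nabla R\|_5\leq C+C\|\nabla^2R\| .$$
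Hence $\|\nabla^2R\|$, $\|\nabla R\|_5$ and $\|R\|_\infty$ are bounded. The terms of $Q_5$ that contain derivatives are bounded by a multiple of
$$|R||\nabla^2R|^2+|\nabla R|^2|\nabla^2R|+|R|^2|\nabla R|^2+|R|^3|\nabla^2R| ,$$
so $\|\nabla^3R\|$ is bounded as well. The inequality $\|\nabla F\|^2\leq C\|F\|\|\nabla^2F\|$ now gives $\|\nabla R\|\to0$ and $\|\nabla^2R\|\to0$. Therefore $\|\nabla R\|_5\to0$ and $\|R-R_K\|_\infty\to0$. Finally, $\fint Q_5$ tends to its value $K^5/5!$ in constant curvature, and (F1) gives $\|\nabla^3R\|\to0$.
\end{proof}

\subsection{On the audibility of nearly round elliptic manifolds}
Tanno \cite{Tanno} and Kuwabara \cite{Kuwabara} used heat invariants to isolate round and flat metrics. We need to isolate a whole family. To do so, we construct a function of $u_1,\ldots,u_5$ that, near the round metric, vanishes exactly on the homogeneous metrics.

Let $g_0$ be the unit round metric on $S^3$. The group $S^3\times S^3$ acts by left and right translations. Let $V_j$ be the irreducible representation of $S^3$ of dimension $2j+1$. The space $\HH_\ell$ of spherical harmonics of degree $\ell$ has complexification $V_{\ell/2}\otimes V_{\ell/2}$. The trace-free, divergence-free symmetric two-tensors decompose as $\bigoplus_{\ell\geq0}(\TT_\ell^+\oplus\TT_\ell^-)$, where $\TT_\ell^+$ and $\TT_\ell^-$ have complexifications $V_{\ell/2}\otimes V_{\ell/2+2}$ and $V_{\ell/2+2}\otimes V_{\ell/2}$ \cite{RO}. The tensors in $\TT_0^+$ are left-invariant, and those in $\TT_0^-$ are right-invariant.

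Let $\mathcal W$ be the closure in the Sobolev space $H^5$ of
$$\bigoplus_{\ell\geq2}\HH_\ell\ \oplus\ \bigoplus_{\ell\geq1}(\TT_\ell^+\oplus\TT_\ell^-).$$
For small $a\in\TT_0^+$, $b\in\TT_0^-$ and $w=(f,h)\in\mathcal W$, define a metric $g(a,b,w)$ by
$$g(a,b,w)^{-1}=e^{2f}(g_0^{-1}+a+b+h).$$
We need the following version of Ebin's slice theorem \cite{Ebin}.

\begin{lem}\label{lem:Slice}
After rescaling and applying an $H^6$-diffeomorphism, every metric $g$ that is $H^5$-close to $g_0$ has the form $g(a,b,w)$. Moreover, $(a,b,w)\to0$ as $g\to g_0$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the space of conformal Killing fields of $g_0$. It is the sum of the Killing fields and $\nabla\HH_1$. For a small $H^6$-field $X$ orthogonal to the Killing fields, put $\psi(p)=(p+X_p)/|p+X_p|\in\R^4$ and $\gamma=\psi^*g_0$. Write $g^{-1}=e^{2f}(\gamma^{-1}+k)$ with $\tr_\gamma k=0$, and set
$$\Theta(X,g)=\Big(\operatorname{pr}\dv_\gamma k,\ \int f\psi\,d\!\vol_\gamma\Big)\in(\mathcal C^\perp\cap H^4)\times\R^4 ,$$
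where $\operatorname{pr}$ is the $L^2(g_0)$-projection onto $\mathcal C^\perp$. This map is smooth, because $g$ is never composed with $\psi$. Its derivative in $X$ at $(0,g_0)$ is
$$X\mapsto\Big(\dv(\mathcal L_Xg_0)^\circ,\ \tfrac13\int(\dv X)\,p\;d\!\vol_{g_0}\Big).$$
The first component is elliptic and self-adjoint with kernel $\mathcal C$. The second is an isomorphism on $\nabla\HH_1$. So the implicit function theorem gives a small solution $X(g)$ of $\Theta=0$.

For this solution, $\dv_\gamma k$ lies in $\mathcal C$. It is also $L^2(\gamma)$-orthogonal to $\psi^*\mathcal C$, since $k$ is trace-free. As $\mathcal C$ is finite-dimensional and $X$ is small, $\dv_\gamma k=0$. Now push forward by $\psi$, which is a continuous operation on $H^5$, and rescale so that $f$ has mean zero.
\end{proof}

Let $\Pi_n$ be the projection onto $\HH_{n-1}$, on which $\Delta_0=n^2-1$. Given $n$ and $n'$, we write $m=n'-n$ and $\rho=(n+n')/2$. For a symmetric two-tensor $k$, put $L_k=-\dv(k\nabla\,\cdot\,)$, with respect to $g_0$. Functions act by multiplication, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.

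\begin{lem}\label{lem:Blocks}
Let $\phi\in\HH_\ell$, $h\in\TT_\ell^\pm$, $j=\ell/2$ and $\rho\geq j+3$. The operators $\Pi_{n'}\phi\Pi_n$ and $\Pi_{n'}L_h\Pi_n$ vanish unless $\alpha=(\ell-m)/2$ and $\beta=(\ell+m)/2$ are non-negative integers. In that case
\begin{align*}
\|\Pi_{n'}\phi\Pi_n\|_{\HS}^2&=\frac{nn'}{\ell+1}\|\phi\|^2,\\
\|\Pi_{n'}L_h\Pi_n\|_{\HS}^2&=\frac{nn'}{\ell+1}\,d_{\ell m}\big(\rho^2-(j+1)^2\big)\big(\rho^2-(j+2)^2\big)\|h\|^2,
\end{align*}
where, for an absolute constant $C_0>0$,
$$d_{\ell m}=C_0\frac{(\alpha+1)(\alpha+2)(\beta+1)(\beta+2)}{(\ell+2)(\ell+3)(\ell+4)(\ell+5)} .$$
\end{lem}

\begin{proof}
We complexify throughout. The projection $\Pi_n$ is convolution with $n\chi_n$, where $\chi_n$ is the character of degree $n$. The statements about $\phi$ follow from $\chi_n\chi_{n'}=\chi_{|m|+1}+\chi_{|m|+3}+\cdots+\chi_{n+n'-1}$.

Inversion exchanges $\TT_\ell^+$ and $\TT_\ell^-$. By Schur's lemma it is then enough to treat one non-zero $h\in\TT_\ell^+$. Decompose $\HH_{n-1}$ into weight spaces for right translations, numbered $i=0,\ldots,n-1$ from the bottom. Let $X$ be the complex left-invariant field that acts as the standard raising operator. It maps the $i$-th space onto the next and multiplies squared norms by $(i+1)(n-1-i)$. Choose $\phi\in\HH_\ell$ with $X\phi=0$. Since $g_0(X,X)=0$, $\dv X=0$ and $\nabla_XX=0$, the tensor $h=\phi\,X\otimes X$ is trace-free and divergence-free. It has highest weight $j+2$ for right translations and spin $j$ for left translations, so it lies in $\TT_\ell^+$. Also $L_h=-\phi X^2$, and $\|h\|/\|\phi\|$ is an absolute constant.

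The operator $T=\Pi_{n'}\phi\Pi_n$ commutes with $X$ and maps the $i$-th weight space into the $(i+\beta)$-th. Let $\tau_i$ be its squared Hilbert--Schmidt norm on the $i$-th space. Put $N=\rho-j-1$, so that $n-1=N+\alpha$ and $n'-1=N+\beta$. Then $\tau_i=0$ for $i>N$, and $TX=XT$ gives
$$\tau_{i+1}(i+1)(N+\alpha-i)=\tau_i(i+\beta+1)(N-i).$$
Hence $\tau_i=c\binom{i+\beta}\beta\binom{N-i+\alpha}\alpha$ for some $c$. By Vandermonde's identity, $\|T\|_{\HS}^2=c\binom{N+\ell+1}{\ell+1}$ and
\begin{align*}
\|TX^2\|_{\HS}^2&=\sum_i\tau_i\,i(i-1)(N+\alpha-i+1)(N+\alpha-i+2)\\
&=c\,(\alpha+1)(\alpha+2)(\beta+1)(\beta+2)\binom{N+\ell+3}{\ell+5}.
\end{align*}
Taking the quotient gives the formula.
\end{proof}

For a function $F(t)$, let $[F]_k$ be the coefficient of $t^k$ in the small-time expansion of $\frac4{\sqrt\pi}t^{3/2}e^{-t}F(t)$. For $F=\Tr e^{-t\Delta_0}$ this expansion is the constant $1$.

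\begin{lem}\label{lem:Traces}
Let $P$ be a differential operator on $S^3$.
\begin{enumerate}
\item $[t^p\Tr(Pe^{-t\Delta_0})]_k=0$ for $k>p$.
\item Suppose $P$ is symmetric, and $\|\Pi_{n'}P\Pi_n\|_{\HS}^2=nn'F_m(\rho^2)$ for all but finitely many $(n,n')$, where the $F_m$ are polynomials that vanish for large $|m|$. Then
$$\Big[\frac{t^2}2\int_0^1\Tr\big(Pe^{-ut\Delta_0}Pe^{-(1-u)t\Delta_0}\big)du\Big]_5=-\frac1{240}\sum_{m\in\Z}m^6F_m(0).$$
\end{enumerate}
\end{lem}

\begin{proof}
Differentiating \eqref{eq:sphere} shows that $t^{3/2}e^{-t}\Tr(Pe^{-t\Delta_0})$ is a polynomial in $1/t$ up to $O(t^\infty)$. This proves (1).

In (2), $e^{-t}$ times the function in brackets equals $\frac{t^2}2\sum_{n,n'}\|\Pi_{n'}P\Pi_n\|_{\HS}^2I_m(\rho)$, where
$$I_m(\rho)=\int_0^1e^{-t(\rho+(u-\frac12)m)^2-tu(1-u)m^2}du=\frac{e^{-t(\rho-m/2)^2}-e^{-t(\rho+m/2)^2}}{2tm\rho}.$$
The last expression applies when $m\rho\neq0$. The function $I_m$ is even in $\rho$. Each summand is entire in $t$, so changing finitely many of them does not affect $[\,\cdot\,]_5$. We may therefore replace the sum over $\rho$ by half the sum over $\Z+m/2$. By Poisson summation, we may then replace the whole expression by
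$$\frac{t^2}4\sum_m\int_\R\Big(\rho^2-\frac{m^2}4\Big)F_m(\rho^2)I_m(\rho)\,d\rho .$$
For $i\geq1$, the integral $\int\rho^{2i}I_m\,d\rho$ is $t^{-3/2}$ times a polynomial in $1/t$, so it contributes only to $[\,\cdot\,]_k$ with $k\leq2$. After multiplication by $\frac4{\sqrt\pi}t^{3/2}$, the constant terms contribute
$$-\frac{t^3}4\sum_mm^2F_m(0)\int_0^1e^{-tu(1-u)m^2}du .$$
The coefficient of $t^5$ is as claimed.
\end{proof}

We now define the function announced above. Put $\hat v_k=v_k/u_1^k$, which is scale-invariant. The left-invariant metrics near $g_0$ with $u_1=1$ have $s=3$, $x=y^2/z$ and $(y,z)$ near $(3,1)$. By Theorem~\ref{thm:Formulae}, $v_2$ is then a non-constant affine function of $y$, and at $(3,1)$
$$-105\,\partial_zv_3=5-Dy^2/z^2=32 .$$
So $(y,z)\mapsto(v_2,v_3)$ has an analytic local inverse. Since $v_5$ is a polynomial in $s,x,y,z$, there is an analytic function $\Psi$ near $0\in\R^2$ such that
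$$\Phi:=\hat v_5-\Psi(\hat v_2,\hat v_3)$$
vanishes on all left-invariant metrics near $g_0$. It then vanishes on the right-invariant ones too. Lemma~\ref{lem:Berger} gives $\Psi(\frac1{90}K^2,\frac8{2835}K^3)=O(K^5)$. Hence
\begin{equation}\label{eq:Psi}
\text{the monomials }1,\ \hat v_2,\ \hat v_3,\ \hat v_2^2\text{ do not occur in the Taylor series of }\Psi .
\end{equation}

\begin{prop}\label{prop:Coercive}
There is $c>0$ such that, for all small $(a,b,w)$,
$$\Phi(g(a,b,w))\leq-c\,\mathcal D,\qquad\text{where }\mathcal D=\|w\|_{H^5}^2+|a|^2|b|^2 .$$
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a Taylor coefficient.} By (F1) and the Sobolev embedding theorem, $u_1,\ldots,u_5$ are smooth functions of an $H^5$-metric. So $\Phi(a,b,w)$ is smooth, and it is invariant under $S^3\times S^3$. At $(a,0,0)$ its differential is invariant under left translations. These fix no non-zero vector of $\TT_0^-\oplus\mathcal W$, so the differential vanishes on that space. It also vanishes on $\TT_0^+$, because $\Phi(\cdot,0,0)=0$. Thus $\Phi$ and $d\Phi$ vanish at $(a,0,0)$, and likewise at $(0,b,0)$.

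Let $r_0=|a|+|b|+\|w\|_{H^5}$. By Taylor's formula, $\Phi(a,b,0)$ is a form of bidegree $(2,2)$ up to $O(r_0|a|^2|b|^2)$, and $\partial_w\Phi(a,b,0)$ is bilinear in $(a,b)$ up to $O(r_0|a||b|)$. Expanding to second order in $w$ gives
$$\Phi=\Phi_0+O(r_0\mathcal D),\qquad\Phi_0(a,b,w)=\lim_{\epsilon\to0}\epsilon^{-4}\Phi(\epsilon a,\epsilon b,\epsilon^2w),$$
where $\Phi_0$ is a continuous polynomial. It suffices to prove $\Phi_0\leq-c\mathcal D$ when $w$ is a finite sum of harmonics.

\emph{Step 2: the perturbed operator.} Let $g_\epsilon=g(\epsilon a,\epsilon b,\epsilon^2w)$ and $G=g_\epsilon^{-1}$, and put $J=(\det G)^{-1/4}$, with the determinant taken relative to $g_0$. The Laplacian of $g_\epsilon$ is unitarily equivalent to $L_G-J^{-1}(L_GJ)$ on $L^2(g_0)$. We have
$$\log J=\epsilon^2\big(-\tfrac32f+\tfrac18|a+b|^2\big)+O(\epsilon^3),$$
and the functions $|a|^2$ and $|b|^2$ are constant. The pointwise product $a\otimes b\mapsto\langle a,b\rangle$ is a non-zero equivariant map on the irreducible representation $\TT_0^+\otimes\TT_0^-\cong\HH_4$. So $W=-\frac14\Delta_0\langle a,b\rangle=-6\langle a,b\rangle$ lies in $\HH_4$, and $\|W\|$ is a fixed positive multiple of $|a||b|$. The operator is
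$$\Delta_0+\epsilon H+\epsilon^2P+O(\epsilon^3),\qquad H=L_{a+b},$$
$$P=L_h+f\circ\Delta_0+\Delta_0\circ f+\tfrac12(\Delta_0f)+W .$$
The operator $H$ is a polynomial in Killing fields, so it commutes with $\Delta_0$.

\emph{Step 3: only one term survives.} Let $\beta_k=[\Tr e^{-t\Delta_{g_\epsilon}}]_k$. The heat expansion may be differentiated in $\epsilon$, and the derivatives are given by Duhamel's formula \cite[Section 2.7]{BGV}. The first-order term is an invariant linear function of $(a,b)$, so it is zero.

Consider a Duhamel term with $p$ perturbing factors, at most one of which differs from $H$. By commutativity and cyclicity of the trace, it has the form in Lemma~\ref{lem:Traces}(1). It therefore affects only the $\beta_k$ with $k\leq p$. Up to order $\epsilon^4$ there is just one other term, namely the one in Lemma~\ref{lem:Traces}(2). Let $Q$ be its coefficient $[\,\cdot\,]_5$. Then
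$$\beta_0-1,\ \beta_1,\ \beta_2=O(\epsilon^2),\qquad\beta_3,\ \beta_4=O(\epsilon^3),\qquad\beta_5=\epsilon^4Q+O(\epsilon^5).$$
Now $u_1=1+\beta_1/\beta_0$ and $\sum v_kt^k=e^{-t\beta_1/\beta_0}\sum(\beta_k/\beta_0)t^k$. So $\hat v_2=O(\epsilon^2)$, $\hat v_3=O(\epsilon^3)$ and $\hat v_5=\epsilon^4Q+O(\epsilon^5)$. By \eqref{eq:Psi}, $\Phi_0=Q$.

\emph{Step 4: a sum of squares.} Let $f_\ell$, $W_\ell$ and $h_\ell$ be the components in $\HH_\ell$ and in $\TT_\ell^+\oplus\TT_\ell^-$. The terms of $P$ that contain $f_\ell$ contribute
$$(2\rho^2+c_{\ell m})\,\Pi_{n'}f_\ell\Pi_n,\qquad c_{\ell m}=\tfrac12\big(m^2-4+\ell(\ell+2)\big),$$
to $\Pi_{n'}P\Pi_n$. Contributions of inequivalent representations are Hilbert--Schmidt orthogonal. Lemmas~\ref{lem:Blocks} and~\ref{lem:Traces} therefore give
$$-240\,\Phi_0=\sum_{\ell,m}\frac{m^6}{\ell+1}\Big(\|c_{\ell m}f_\ell+W_\ell\|^2+d_{\ell m}\big(\tfrac\ell2+1\big)^2\big(\tfrac\ell2+2\big)^2\|h_\ell\|^2\Big),$$
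where $m$ runs over $-\ell,-\ell+2,\ldots,\ell$.

The total coefficient of $\|h_\ell\|^2$ is positive for $\ell\geq1$, and that of $\|f_\ell\|^2$ is positive for $\ell\geq2$, $\ell\neq4$. The terms with $\ell/4\leq|m|\leq\ell/2$ show that both are at least $c\ell^{10}$ for large $\ell$. The scalar terms with $\ell=4$ include positive multiples of $\|12f_4+W\|^2$ and $\|18f_4+W\|^2$, which together control $\|f_4\|^2+\|W\|^2$. Hence $-\Phi_0\geq c\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:All} in case (1)]
Suppose no $\varepsilon$ works. After rescaling, we get a sequence of counterexamples $(M_i,g_i)$, $(M_i',g_i')$ in which the sectional curvatures of $g_i$ tend to $1$. Then $M_i$ is modeled on $S^3$, and we may take $\mu\to(1,1,1)$. So $u_k(g_i')=u_k(g_i)\to1/k!$ for $k\leq5$, and $\Phi(g_i')=\Phi(g_i)=0$ for large $i$.

By \eqref{eq:v2} and (F2), $\pi_1(M_i')$ is finite. The universal covers $(\widetilde M_i,\tilde g_i)$ of the $M_i'$ have the same $u_k$, so (F2) bounds their diameters and Lemma~\ref{lem:Bootstrap} applies to them. Their sectional curvatures tend to $1$ uniformly, and Klingenberg's estimate bounds their injectivity radii from below. By the Cheeger--Gromov theorem they converge to $(S^3,g_0)$ in $C^{1,\alpha}$. The tensor $\Ric-2\tilde g_i$ and its first three covariant derivatives tend to zero in $L^2$. The elliptic estimates for the Ricci equation in harmonic coordinates (see \cite{Anderson,HH}) then show that, after pulling back by diffeomorphisms, $\tilde g_i\to g_0$ in $H^5$.

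By Lemma~\ref{lem:Slice} and Proposition~\ref{prop:Coercive}, for large $i$ the metric $\tilde g_i$ is homothetic to some $g(a,b,w)$ with $w=0$ and with $a=0$ or $b=0$. Such a metric is right- or left-invariant. Thus $M_i'$ is locally homogeneous, and Theorem~\ref{thm:Main} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Spheres}]
An isospectral manifold is three-dimensional. By case (1) it has the same universal Riemannian cover. It also has the same volume, so its deck group has the same order, one or two. The isometry group of a left-invariant metric on $S^3$ lies in $\operatorname{O}(4)$ (see \cite[Section 1]{LSS2}), and the only involution in $\operatorname{O}(4)$ that acts freely is $-I$.
\end{proof}

\subsection{On the audibility of almost flat manifolds modeled on $\Nil$}
Here we build a Milnor frame on the unknown manifold out of harmonic one-forms.

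\begin{proof}[Proof of Theorem~\ref{thm:All} in case (2)]
Take a sequence of counterexamples, scaled so that $\lambda_1=1$ and $\Scal_g=-\sigma\to0$. We omit the index and work on $M'$. The Ricci eigenvalues of $g$ are $\sigma,-\sigma,-\sigma$. So $u_k\to0$ for $1\leq k\leq5$, and equality of $u_1$ and $u_2$ gives
\begin{equation}\label{eq:NilData}
\fint\Scal=-\sigma,\qquad\|\Ric\|^2=\tfrac12\big(7\sigma^2-\|\Scal\|^2\big)\leq3\sigma^2 .
\end{equation}

\emph{Step 1: the diameter is bounded.} Let $d$ be the distance from a point, and let $\bar d=\fint d$. Since $\lambda_1=1$, we have $\|d-\bar d\|\leq1$. So the set $\{|d-\bar d|\geq10\}$ has normalized measure at most $\frac1{100}$. Suppose $\bar d\geq111$. Let $\chi$ be the piecewise linear tent function supported on $[\bar d-11,\bar d+10]$ with peak $\chi(\bar d-10)=1$. Testing (F3) against $\chi(d)$ gives
$$\frac{99}{2000}-\frac1{100}\leq-\fint\chi'(d)\leq\frac2{100}+o(1),$$
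which is eventually false. So $\bar d<111$ for every base point, and the diameter is at most $222$.

\emph{Step 2: harmonic forms.} Lemma~\ref{lem:Bootstrap} gives $\|R\|_\infty\to0$. By Gromov's theorem on almost flat manifolds \cite{Gromov,BK}, $M'$ has a cover of bounded degree that is diffeomorphic to a nilmanifold. Pass to this cover. It is orientable and has first Betti number at least two. Its diameter is still bounded, so (F4), Lemma~\ref{lem:Bootstrap} and a uniform Poincar\'e inequality all hold on it.

Choose $L^2$-orthonormal harmonic one-forms $\alpha_1,\alpha_2$, and identify them with vector fields. They satisfy $\nabla^*\nabla\alpha_p=-\Ric(\alpha_p)$, so $\|\nabla\alpha_p\|\to0$. For any tensor $F$, integration by parts gives
$$\|\nabla^2F\|\leq C\|\nabla^*\nabla F\|+o(1)(\|F\|+\|\nabla F\|).$$
Taking $F=\alpha_p$ shows that $\|\nabla^2\alpha_p\|\to0$, so $\|\alpha_p\|_\infty$ is bounded. Next take $F=\nabla\alpha_p$, for which $|\nabla^*\nabla F|\leq C(|R||\nabla\alpha_p|+|\nabla R||\alpha_p|)$. This shows that $\|\nabla^3\alpha_p\|\to0$. Hence $\|\nabla\alpha_p\|_\infty\to0$.

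The Gram matrix $G_{pq}=\langle\alpha_p,\alpha_q\rangle$ has mean $I$, so $G\to I$ in $C^1$. Define
$$e=\frac{\alpha_1\times\alpha_2}{|\alpha_1\times\alpha_2|},\qquad\zeta=\tfrac12\log\det G,\qquad\phi=\tfrac12G^{pq}\langle\nabla\alpha_p,\nabla\alpha_q\rangle,$$
and let $G^\circ$ be the trace-free part of the matrix $G$. Note that $|\nabla G|\leq C(|\nabla G^\circ|+|\nabla\zeta|)$.

\emph{Step 3: pointwise identities.} We claim that
\begin{gather}
\langle\nabla\alpha_p,\nabla\alpha_q\rangle=\phi\,G_{pq}+o(1)|\nabla G|,\label{eq:N1}\\
|\nabla_ee|\leq C|\nabla G^\circ|+o(1)|\nabla G|,\label{eq:N2}\\
\dv\big(\nabla_ee+e(\zeta)e\big)=\Ric(e,e)-\phi+O(|\nabla G|^2).\label{eq:N3}
\end{gather}
To check these at a point, apply a constant matrix $I+o(1)$ to $(\alpha_1,\alpha_2)$ so that $G=I$ at that point. This does not change $e$, $\phi$ or $\nabla\zeta$, and it changes $\nabla G$ by $o(1)|\nabla G|$. Let $A$ and $B$ be the matrices of $\nabla\alpha_1$ and $\nabla\alpha_2$ in the frame $(\alpha_1,\alpha_2,e)$. They are symmetric and trace-free, and
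$$\partial_kG_{11}=2A_{1k},\qquad\partial_kG_{22}=2B_{2k},\qquad\partial_kG_{12}=A_{2k}+B_{1k}.$$
It follows that $A_{23}+B_{13}$ is $O(|\nabla G|)$, and so is every entry other than $A_{23}=A_{32}$ and $B_{13}=B_{31}$. This gives \eqref{eq:N1}, and also $\phi=-2A_{23}B_{13}+O(|\nabla G|^2)$.

Next, $\nabla_ke=-A_{3k}\alpha_1-B_{3k}\alpha_2$. Since
$$-A_{33}=\tfrac12\partial_1(G_{11}-G_{22})+\partial_2G_{12},\qquad-B_{33}=\tfrac12\partial_2(G_{22}-G_{11})+\partial_1G_{12},$$
we obtain \eqref{eq:N2}. We also obtain $\dv e=-e(\zeta)$ and $\tr(\nabla e\circ\nabla e)=-\phi+O(|\nabla G|^2)$. Now \eqref{eq:N3} follows from the general identity
$$\dv\big(\nabla_ee-(\dv e)e\big)=\Ric(e,e)+\tr(\nabla e\circ\nabla e)-(\dv e)^2 .$$

Bochner's formula reads
\begin{equation}\label{eq:Bochner}
\tfrac12\dv\nabla G_{pq}=\langle\nabla\alpha_p,\nabla\alpha_q\rangle+\Ric(\alpha_p,\alpha_q).
\end{equation}
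It implies $\dv\nabla\zeta=2\phi+\Scal-\Ric(e,e)+O(|\nabla G|^2)$. Adding twice \eqref{eq:N3} eliminates $\phi$:
\begin{equation}\label{eq:N4}
\dv\big(\nabla\zeta+2e(\zeta)e+2\nabla_ee\big)=\Scal+\Ric(e,e)+O(|\nabla G|^2).
\end{equation}

\emph{Step 4: two opposite estimates.} Let $T=\Ric+\sigma g'-2\sigma\,e\otimes e$. Averaging \eqref{eq:N4} gives $\fint\Ric(e,e)=\sigma+O(\|\nabla G\|^2)$. By \eqref{eq:NilData},
\begin{equation}\label{eq:Upper}
\|T\|^2=\|\Ric\|^2+2\sigma\fint\Scal-4\sigma\fint\Ric(e,e)+3\sigma^2\leq C\sigma\|\nabla G\|^2 .
\end{equation}
In the other direction, \eqref{eq:N1} and \eqref{eq:Bochner} give
$$\tfrac12\dv\nabla G^\circ=(\phi-\sigma)G^\circ+O(|T|)+o(1)|\nabla G| .$$
Pair this with $G^\circ$, which has mean zero. The Poincar\'e inequality yields
$$\|\nabla G^\circ\|\leq C\|T\|+o(1)\|\nabla G\| .$$
Next, $\Scal+\Ric(e,e)=\tr T+T(e,e)$. Pairing \eqref{eq:N4} with $\zeta-\fint\zeta$ therefore gives
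$$\|\nabla\zeta\|^2+2\|e(\zeta)\|^2\leq C\big(\|\nabla_ee\|+\|T\|\big)\|\nabla\zeta\|+o(1)\|\nabla G\|^2 .$$
By \eqref{eq:N2}, we get $\|\nabla\zeta\|\leq C\|T\|+o(1)\|\nabla G\|$. Hence $\|\nabla G\|\leq C\|T\|$. Since $\sigma\to0$, this and \eqref{eq:Upper} force $G=I$ and $T=0$ far enough along the sequence.

The frame $(\alpha_1,\alpha_2,e)$ is now orthonormal. By Step 3, the only non-zero entries of $A$ and $B$ are $A_{23}=-B_{13}=:\theta$ and their transposes. By \eqref{eq:N3}, $2\theta^2=\phi=\Ric(e,e)=\sigma$, so $\theta$ is constant. We find
$$[\alpha_1,\alpha_2]=-2\theta e,\qquad[\alpha_1,e]=[\alpha_2,e]=0 .$$
So $M'$ is modeled on $\Nil$ with scalar curvature $-\sigma$. It is locally isometric to $M$, a contradiction.
\end{proof}

\subsection{On the limitations of finitely many heat invariants}
Formula \eqref{eq:moments} expresses the heat invariants of $\mathbb E(\kappa,\tau)$ as an average of those of spaces of constant curvature. We realize such an average by a connected sum.

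\begin{proof}[Proof of Theorem~\ref{thm:Negative}]
We have $X=\mathbb E(\kappa,\tau)$ with $\kappa\leq0$ and $K<0$. By \eqref{eq:moments}, the numbers $k!\,u_k(X)$ are the moments of a probability measure on $(-\infty,0]$ with infinite support. Gaussian quadrature provides distinct nodes $\kappa_0^*,\ldots,\kappa_N^*<0$ and weights $w_i>0$ such that
$$k!\,u_k(X)=\sum_iw_i(\kappa_i^*)^k\qquad(0\leq k\leq N).$$

Fix a closed hyperbolic three-manifold $Y$ with positive first Betti number. It has a connected cover of every degree. Given a large number $V$, let $Y_i$ be a cover of degree $d_i=\lfloor Vw_i|\kappa_i^*|^{3/2}/\vol Y\rfloor$. For $\boldsymbol\kappa=(\kappa_0,\ldots,\kappa_N)$ near $\boldsymbol\kappa^*$, rescale $Y_i$ to have curvature $\kappa_i$, and form the connected sum of the $Y_i$. We perform the surgeries inside lifts of fixed small balls of $Y$, using metrics that depend smoothly on $\boldsymbol\kappa$ and do not depend on $V$. The result $Z(\boldsymbol\kappa)$ is not locally homogeneous, and
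$$k!\,a_k(Z(\boldsymbol\kappa))=\sum_id_i\vol(Y)|\kappa_i|^{-3/2}\kappa_i^k+E_k(\boldsymbol\kappa),$$
where $E_k$ is smooth and independent of $V$.

As $V\to\infty$, the maps $\boldsymbol\kappa\mapsto(k!\,a_k(Z(\boldsymbol\kappa))/V)_{k=0}^N$ converge in $C^1$ to
$$\boldsymbol\kappa\mapsto\Big(\sum_iw_i|\kappa_i^*/\kappa_i|^{3/2}\kappa_i^k\Big)_{k=0}^N .$$
At $\boldsymbol\kappa^*$ this map takes the value $(k!\,u_k(X))_k$. Its Jacobian matrix there is $\big((k-\frac32)w_i(\kappa_i^*)^{k-1}\big)$, a Vandermonde matrix with rescaled rows and columns, which is invertible. By the inverse function theorem, for every large $V$ there is a $\boldsymbol\kappa$ with $a_k(Z(\boldsymbol\kappa))=Vu_k(X)$ for $0\leq k\leq N$. These are the heat invariants of any quotient of $X$ of volume $V$.
\end{proof}

\end{document}
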